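\documentclass{amsart}
\usepackage{amssymb,mathrsfs,framed}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\O}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbf A}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\rH}{\mathrm H}
\newcommand{\vr}{\mathrm{vr}}
\newcommand{\CBun}{\mathscr Bun}
\newcommand{\CRep}{\mathscr Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

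\title{Tilting $p$-adic non-abelian Hodge theory for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve of genus at least $2$ over $\mathbb C_p$. We construct a non-abelian Hodge theory for representations of $\pi_1(X)$ over the characteristic $p$ field $\mathbb C_p^\flat$, and more generally for vector bundles over the tilted structure sheaf of $X$. Every such bundle has a canonical spectral curve, which lives in characteristic $0$. When this curve is simply branched, the bundles are classified by line bundles on it. For odd $p$, their moduli stack is then the inverse limit of the stack of v-vector bundles under multiplication by $p$ on the spectral Jacobians. In particular, the Frobenius of the character variety in characteristic $p$ becomes multiplication by $p$ on the twisted Hitchin system, and the representations in this locus are limits of canonical representations in characteristic $0$.
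\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete algebraically closed extension of $\mathbb Q_p$. Let $X$ be a connected smooth projective curve of genus $g\geq2$ over $K$, with \'etale fundamental group $\Pi$. Faltings \cite{Fal} attaches a Higgs bundle to every continuous representation $\Pi\to\GL_n(K)$. Heuer and Xu \cite{HX} have put this in geometric form. They consider
\[\CRep_n\longrightarrow\CBun_{n,v}\xrightarrow{\ h\ }\A=\textstyle\bigoplus_{k=1}^n\rH^0(X,\Omega^{\otimes k})\otimes\mathbb G_a,\]
where the stacks classify representations and vector bundles on the v-site. They prove that the first map is an open immersion and that the second is a twist of Hitchin's fibration.

The representation variety of a surface group is defined over $\Z$. It thus has a fibre in characteristic $p$, which carries a Frobenius and contains, for example, the representations over $\mathbb F_p((T))$. The theory above does not reach this fibre, since it obtains the Higgs field as a $p$-adic logarithm. In this article we show that the fibre is nevertheless governed by the Hitchin system of $X$.

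\subsection{The Hitchin morphism for tilted bundles}

Let $\O^\flat$ be the tilted structure sheaf on the v-site and $\varphi$ its Frobenius. We call a finite locally free $\O^\flat$-module a \emph{tilted bundle}. Let $\CBun_n^\flat$ be the v-stack that sends an affinoid perfectoid space $S$ over $K$ to the groupoid of tilted bundles of rank $n$ on $X\times S$.

Fix $t\in K^\flat$ with $t^\sharp=p$, so that $\O^{\flat+}/t=\O^+/p$. We view a point $b$ of $\A$ as a monic polynomial whose roots are differentials, and write $c\cdot b$ for the result of multiplying the roots by $c$.

\begin{theorem}[Theorem \ref{t:hitchin}]\label{t:intro-1}
There is a canonical morphism of v-stacks
\[h^\flat:\CBun_n^\flat\to\A\qquad\text{with}\qquad h^\flat(\varphi^*\V)=p\cdot h^\flat(\V).\]
\'Etale-locally on $X\times S$, one can choose a lattice $\V^+\subseteq\V$ and lifts $V_m^+$ of $\varphi^{-m*}\V^+/t$ to $\O^+$, and then
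\[h^\flat(\V)=\lim_{m\to\infty}p^m\cdot h(V_m^+[\tfrac1p]).\]
\end{theorem}

\subsection{The tilted correspondence}\label{s:intro-corr}

Let $\A^{\vr}\subseteq\A$ be the \emph{very regular locus}, the dense Zariski-open subspace where the discriminant has only simple zeros. The superscript $\vr$ also denotes its preimages. For $b\in\A^{\vr}(S)$, the spectral curve $\pi:Z_b\to X\times S$ is smooth over $S$ and simply ramified along a divisor $R$. It carries a tautological differential $\tau$.

For a tilted line bundle $\N$, let $\lambda(\N)$ be the root of $h^\flat(\N)$. Near a ramification point with local coordinate $w$, let $\sgn$ be the tilted line bundle induced by the $\{\pm1\}$-torsor of square roots of $w$. It is trivial if $p=2$. We call a tilted line bundle $\N$ on $Z_b\setminus R$ \emph{spectral} if $\lambda(\N)=\tau$ and if, v-locally on $S$, the bundle $\N\otimes\sgn$ extends across each ramification point.

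\begin{theorem}[\S\ref{s:abel}]\label{t:intro-2}
Let $b\in\A^{\vr}(S)$. For a spectral line bundle $\N$, the direct image $\pi_*\N$ extends uniquely across the branch locus. This gives an equivalence of groupoids
\[\{\text{spectral line bundles on }Z_b\setminus R\}\xrightarrow{\sim}\{\V\in\CBun_n^\flat(S)\mid h^\flat(\V)=b\}.\]
In particular, the isomorphism classes in a geometric fibre of $h^\flat$ over $\A^{\vr}$ form a torsor under the universal cover $\varprojlim_{[p]}\Jac(Z_b)$.
\end{theorem}

In characteristic $0$, a v-vector bundle with Hitchin image $b$ is the same as a v-line bundle $L$ on $Z_b$ with canonical Higgs field $\tau$ (Lemma \ref{l:bnr}). For odd $p$ we can therefore define multiplication by $p$,
\[\Psi:\CBun_{n,v}^{\vr}\to\CBun_{n,v}^{\vr},\qquad(b,L)\mapsto\bigl(p\cdot b,\ L^{\otimes p}(-\tfrac{p-1}2R)\bigr),\]
where we identify $Z_{p\cdot b}$ with $Z_b$ by scaling. Our main result is a non-abelian version of the formula $K^\flat=\varprojlim_{x\mapsto x^p}K$.

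\begin{framed}
\begin{theorem}[\S\ref{s:tilt}]\label{t:intro-3}
Let $p$ be odd. There is a canonical equivalence of v-stacks over $\A^{\vr}$
\[\CBun_n^{\flat,\vr}\xrightarrow{\sim}\varprojlim_\Psi\CBun_{n,v}^{\vr},\qquad\V\mapsto(V_0,V_1,\dots),\]
under which the Frobenius $\varphi^*$ corresponds to $\Psi$.
\end{theorem}
\end{framed}

Note that $\varphi^*$ is an automorphism of all of $\CBun_n^\flat$. So after tilting, multiplication by $p$ extends over the whole Hitchin base.

\subsection{Representations in characteristic $p$}

Let $\CRep_n^\flat(S)$ be the groupoid of continuous representations of $\Pi$ on projective $\O^\flat(S)$-modules of rank $n$. Such a representation $\rho$ defines a tilted bundle $\V_\rho$, and $\varphi^*$ raises the matrix entries of $\rho$ to the $p$-th power. We call $\rho$ very regular if $h^\flat(\V_\rho)\in\A^{\vr}$.

\begin{theorem}[\S\ref{s:rep}]\label{t:intro-4}
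\begin{enumerate}
\item The map $\CRep_n^\flat\to\CBun_n^\flat$ is an open immersion. For every $X$ and $n$ there are very regular representations over $K^\flat$.
\item Let $K=\mathbb C_p$. A very regular $\rho:\Pi\to\GL_n(K^\flat)$ determines a character $\chi:\pi_1(Z_b\setminus R)\to K^{\flat\times}$ with local monodromy $-1$ along $R$. The pair $(b,\chi)$ determines $\rho$ up to conjugation, and Frobenius acts by $(b,\chi)\mapsto(p\cdot b,\chi^p)$.
\item Let $p$ be odd, let $\rho:\Pi\to\GL_n(\O_{K^\flat})$ be very regular, and let $(V_m)$ correspond to $\V_\rho$. For $m\gg0$, the bundle $V_m$ comes from a representation $\rho_m:\Pi\to\GL_n(\O_K)$. In suitable bases,
\[\rho_m\equiv\varphi^{-m}(\rho)\bmod p^{N_m/p^m},\qquad N_m\to\infty.\]
\end{enumerate}
\end{theorem}

Thus $\rho$ is recovered from the canonical representations $\rho_m$ by Fontaine's limit construction.

We treat only $\GL_n$, and we do not classify tilted bundles outside $\A^{\vr}$. We also do not determine the image of the open immersion in (1). This is the analogue of Faltings' question on the essential image, for which see \cite{XZ}.

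\subsection{Comparison to earlier work}

The closest results are those of \cite{Heu,HX}. The survey \cite{Bha} describes later developments of the $p$-adic Simpson correspondence. In rank one, our theorems are formal consequences of $\O^{\flat\times}=\varprojlim\O^\times$, as used in \cite{DH}, and of Heuer's work \cite{Heu1}. There is no such formula for $\GL_n$, and in higher rank we know of no earlier construction of $h^\flat$. In the correspondence of Chen--Zhu \cite{CZ} the curve has characteristic $p$; here only the coefficients do.

Theorem \ref{t:intro-2} is modelled on the spectral correspondence of \cite{BNR}. Its sign twist is familiar from the abelianisation of flat connections by Gaiotto--Moore--Neitzke \cite{GMN}. Theorem \ref{t:intro-3} resembles Scholze's description of the anticanonical tower \cite{Sch}, with $\Psi$ in the role of the canonical Frobenius lift.

Several of our tools are classical. We use Tate--Sen decompletion \cite{Sen,BC}, together with an estimate of the kind studied by Berger--Rozensztajn \cite{BR}. The products $N_r(W)$ below are curvatures of $q$-difference equations at roots of unity, as in \cite{DV}. Lemma \ref{l:cong} is a semilinear variant of the Euler congruences for traces of matrices (see \cite{Zar}), and Lemma \ref{l:artin} is a quantitative form of Artin's independence of characters. We also borrow Dwork's method of generic discs.

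\subsection{Structure of the article}

After the recollections in \S\ref{s:not}, we construct $h^\flat$ in \S\ref{s:hit}. In \S\ref{s:eig} we split a tilted bundle into line bundles wherever its spectral curve is unramified. In \S\ref{s:airy} we show that there is exactly one tilted bundle near a simple branch point. These results give Theorems \ref{t:intro-2} and \ref{t:intro-3} in \S\ref{s:corr}. Representations are treated in \S\ref{s:rep}.

\section{Notation, conventions and recollections}\label{s:not}

\subsection{Setup}

We fix compatible rational powers of $t$, and put $p^a=(t^a)^\sharp$ and $|x|=|x^\sharp|$. We also fix $\epsilon=(\zeta_{p^r})_r\in K^\flat$, which trivialises all Tate twists. Then $|\epsilon-1|=|t|^{p/(p-1)}$. The homomorphism $1+\m_{K^\flat}\to K$, $u\mapsto\log u^\sharp$, is surjective with kernel $\epsilon^{\mathbb Q_p}$.

A \emph{relative curve} is an adic space $Y$ that is smooth of relative dimension one over a perfectoid space $S$ over $K$. We write $\Omega=\Omega_{Y/S}$. We call $Y$ \emph{toric} if it has a standard-\'etale map to $\mathbb T\times S$ with $S$ affinoid, where $\mathbb T=\{|T|=1\}$. Adjoining $T^{1/p^r}$ gives covers $Y_r$ with affinoid perfectoid limit $Y_\infty$. The Galois group $\Gamma\cong\Z_p$ is generated by $\gamma:T^{1/p^r}\mapsto\zeta_{p^r}T^{1/p^r}$.

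If $W$ is the matrix of a semilinear action of $\gamma$, then $\gamma^{p^r}$ has matrix
\[N_r(W)=W\gamma(W)\cdots\gamma^{p^r-1}(W).\]
Any matrix $W$ over $\O(Y_\infty)$ or $\O^\flat(Y_\infty)$ with $\|W-1\|<1$ defines a continuous action of $\Gamma$, hence a bundle on $Y_v$.

\subsection{The canonical Higgs field}\label{s:higgs}

We use the following results from \cite[Theorem 6.5]{Heu} and \cite[\S4.1, Theorem 4.2.1]{HX}; see also \cite{RC}.

A v-vector bundle $V$ on $Y$ has a canonical Higgs field $\theta_V:V\to V\otimes\Omega$, compatible with morphisms, tensor products and pullback. We denote its characteristic polynomial by $h(V)$. If $Y$ is toric and $\gamma$ has a matrix $W$ over $\O(Y_r)$ with $\|W-1\|<1$, then, with our choice of sign,
\begin{equation}\label{eq:sen}
\theta_V=p^{-r}\log N_r(W)\,\tfrac{dT}T.
\end{equation}
The bundle $V$ is analytic if and only if $\theta_V=0$. There is an equivalence between small v-vector bundles and small Higgs bundles, under which $(V,\theta_V)$ and the Higgs bundle become isomorphic on $Y_\infty$. Objects of either kind are \'etale-locally small.

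\subsection{Lattices and norms}\label{s:latt}

A \emph{lattice} in a tilted bundle $\V$ is a finite locally free $\O^{\flat+}$-submodule $\V^+$ with $\V^+[1/t]=\V$, and similarly for v-vector bundles. It defines a norm at each geometric point of rank one, and $\|\cdot\|$ denotes the supremum over these points. On $\V/t^N\V^+$ we use the quotient norm. We call $\V^+$ \emph{small} if $\V^+/t^3$ is trivial. We only use lattices in tilted bundles that are \'etale-locally small.

We need the following standard facts.

(a) On an affinoid perfectoid space, v-vector bundles are finite projective modules, and higher v-cohomology of $\O^+$ is almost zero \cite[\S17.1]{SW}. The same holds for the tilt. By successive approximation, a basis of a lattice modulo $p^a$ or $t^a$ agrees with an actual basis modulo any smaller power.

(b) Sections of a locally free $\O^{\flat+}/t^N$-module commute with cofiltered limits of spatial diamonds. By descent this reduces to affinoid perfectoid spaces, where $\O^{\flat+}$ of a limit is the completed colimit.

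(c) If $Y$ is toric, there is $\varrho>0$ such that every geometric point $y$ of rank one lies in a disc $|T-T(y)|\leq\varrho$ in the corresponding geometric fibre of $Y\to S$. These discs are the fibres of a tubular neighbourhood of the diagonal.

(d) (Maximum principle.) On a closed disc or annulus over an algebraically closed field, consider a lattice that is trivial modulo a pseudo-uniformiser. The norm of a section of the bundle, or of one of the quotients above, is maximal at a Gauss point of the boundary. Indeed, by (a) the lattice becomes free after adjoining all $p$-power roots of the coordinate. Similarly, an isomorphism between line bundles with such lattices on a disc has constant norm.

(e) If $S$ is strictly totally disconnected, every \'etale cover of $S$ splits. Closed discs are then cofinal among the \'etale neighbourhoods of a section of a relative curve. Analytic line bundles on a closed disc over $S$ are trivial \cite[\S8.2]{HX}.

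\subsection{Tilted line bundles}\label{s:lb}

We have $\O^{\flat\times}=\varprojlim_{x\mapsto x^p}\O^\times$. The transition maps are surjective and the v-topos is replete. Hence a tilted line bundle $\N$ is the same as a sequence of v-line bundles $L_m$ with isomorphisms $L_{m+1}^{\otimes p}\cong L_m$. We write $\N^\sharp=L_0$, so that $L_m=(\varphi^{-m*}\N)^\sharp$.

\section{The Hitchin morphism for tilted bundles}\label{s:hit}

\subsection{Lifts to characteristic $0$}\label{s:lifts}

\begin{definition}
Let $0<N\leq p^m$. An \emph{$m$-th lift} of $\V^+$ \emph{of precision $N$} is a v-vector bundle $V_m$ with a lattice $V_m^+$ and an isomorphism
\[V_m^+/p^{N/p^m}\cong\varphi^{-m*}(\V^+/t^N).\]
\end{definition}

\begin{lemma}\label{l:exist}
Every tilted bundle has a small lattice \'etale-locally. On a toric curve, a small lattice has $m$-th lifts of precision $p^m$ for all $m$.
\end{lemma}

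\begin{proof}
Let $Y$ be toric. The bundle is free on a rational cover of $Y_\infty$, which comes from some $Y_r$. After increasing $r$, the matrix of $\gamma^{p^r}$ is $\equiv1\bmod t^3$ by continuity. This proves the first claim. A small lattice has a basis on $Y_\infty$ in which $\gamma$ has matrix $U\equiv1\bmod t^2$. Any matrix over $\O^+(Y_\infty)$ lifting $\varphi^{-m}(U)\bmod t$ defines an $m$-th lift.
\end{proof}

Lifts can be moved between lattices. Suppose that $t^c\V^+\subseteq\V'^+\subseteq t^{-c}\V^+$ and $N>2c$. The identification
\begin{equation}\label{eq:transfer}
\varphi^m:\ p^{-c/p^m}V_m^+/p^{(N-c)/p^m}V_m^+\xrightarrow{\sim}t^{-c}\V^+/t^{N-c}\V^+
\end{equation}
carries $\V'^+$ to a second lattice in $V_m$. This is an $m$-th lift of $\V'^+$ of precision $N-2c$.

\subsection{Congruences for traces}

Let $C/K$ be complete and algebraically closed. For $r\leq\infty$ put $\Lambda_r=\O_C\langle T^{\pm1/p^r}\rangle$ and $\Lambda_r^\flat=\O_{C^\flat}\langle T^{\pm1/p^r}\rangle$.

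\begin{lemma}\label{l:cong}
Let $k\geq1$.
\begin{enumerate}
\item If $W,W'\in M_n(\Lambda_r)$ are congruent modulo $p^{1/2}$, then
\[\tr N_r(W)^k\equiv\tr N_r(W')^k\bmod p^r.\]
\item Let $W\in M_n(\Lambda_{r+1})$, and let $W'\in M_n(\Lambda_r)$ be its entrywise norm. Then $W'\equiv\varphi(W)\bmod p$ and
\[\tr N_{r+1}(W)^k\equiv\tr N_r(W')^k\bmod p^{r+1}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Checking on monomials, we see that for $x\in\Lambda_\infty$,
\begin{equation}\label{eq:orbit}
\gamma^dx=x\quad\Longrightarrow\quad x+\gamma x+\dots+\gamma^{d-1}x\in d\Lambda_0.
\end{equation}

(1) We have $N_r(W')^k=\prod_{i=0}^{kp^r-1}\gamma^i(W')$. Write $W'=W+E$ and expand the trace. The terms are indexed by the set $I\subseteq\Z/kp^r$ of positions of $E$, and $\gamma$ permutes them by shifting $I$. Suppose that $I\neq\emptyset$ has an orbit of length $d$, and let $j=v_p(d)$. If $j\geq r$, the orbit sum is divisible by $p^r$, by \eqref{eq:orbit}. Otherwise $\#I\geq p^{r-j}$, and the orbit sum has valuation at least $j+p^{r-j}/2\geq r$.

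(2) The norm is additive modulo $p$, because the cross terms are traces from $\Lambda_{r+1}$ to $\Lambda_r$. It agrees with the $p$-th power modulo $p$ on monomials. This gives the first claim. Next, write
\[\tr N_{r+1}(W)^k=\sum_f\prod_{i\in\Z/kp^{r+1}}\gamma^i\bigl(W_{f(i),f(i+1)}\bigr),\]
where $f$ runs over the maps $\Z/kp^{r+1}\to\{1,\dots,n\}$. Expand $\tr N_r(W')^k$ in the same way. By \eqref{eq:orbit}, we may discard from both sums all $f$ whose minimal period is divisible by $p^{r+1}$. The remaining $f$ are the same in both sums: their period is $d=p^jd'$ with $j\leq r$, $p\nmid d'$ and $d'\mid k$. By transitivity of norms, such an $f$ contributes
\[\prod_{i=0}^{d-1}\gamma^i\bigl(\Nm_{\Lambda_{r+1}/\Lambda_j}W_{f(i),f(i+1)}\bigr)^{k/d'}\]
to each of them.
\end{proof}

We will combine this with the following form of Tate--Sen descent.

\begin{lemma}\label{l:ts}
Write $\Lambda_\infty=\Lambda_r\oplus\Lambda'$, where $\Lambda'$ is the closed span of the other monomials. Let $\sigma\in\Gamma$ be such that $\sigma-1$ has an inverse of norm $\leq|p|^{-c}$ on $\Lambda'[1/p]$. If $U\in1+p^aM_n(\Lambda_\infty)$ with $a>c$, there is $B\equiv1\bmod p^{a-c}$ with $B^{-1}U\sigma(B)\in1+p^aM_n(\Lambda_r)$. The same holds for $\Lambda^\flat_\infty$, with $t$ in place of $p$.
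\end{lemma}

\begin{proof}
Write $U=1+U_0+U_1$ according to the decomposition, where $U_1$ has valuation $e\geq a$. Put $Q=(1-\sigma)^{-1}U_1$. Then
\[U\sigma(1+Q)-(1+Q)(1+U_0)=(U_0+U_1)\sigma(Q)-QU_0\]
has valuation $\geq e+a-c$. Change the basis by $1+Q$ and iterate.
\end{proof}

\begin{prop}\label{p:cauchy}
Let $\V^+$ be a small lattice on $\mathbb T_C$. For $i=m,m+1$, let $V_i$ be any $i$-th lift of precision $\geq\frac45p^i$. Then, with respect to $dT/T$,
\[\|p^{m+1}\cdot h(V_{m+1})-p^m\cdot h(V_m)\|\leq C_0|p|^m,\]
where $C_0$ depends only on $n$ and $p$.
\end{prop}

\begin{proof}
By Lemma \ref{l:ts} with $c=1/(p-1)$, there is a basis of $\V^+$ in which $\gamma$ has matrix $U\in1+t^2M_n(\Lambda_0^\flat)$. On the $\Lambda_0^\flat$-span of this basis, $\gamma-1$ has norm $\leq|t|$. Since $\gamma^{p^m}-1=(\gamma-1)^{p^m}$, we get $N_m(U)\equiv1\bmod t^{p^m}$.

Choose a basis of $V_m^+$ whose matrix $W_m$ is $\equiv\varphi^{-m}(U)\bmod p^{3/4}$. Then $N_m(W_m)\equiv1\bmod p^{3/4}$. Apply Lemma \ref{l:ts} with $\sigma=\gamma^{p^m}$, $r=m+2$ and $c=1/(p^2(p-1))\leq1/4$. In the new basis,
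\[W_m\equiv\varphi^{-m}(U)\bmod p^{1/2},\qquad P:=N_m(W_m)\in1+p^{3/4}M_n(\Lambda_r).\]
The relation $P\sigma(W_m)=W_m\gamma(P)$ also holds for the $\Lambda'$-component $W'$ of $W_m$. It gives $\|(\sigma-1)W'\|\leq|p|^{3/4}\|W'\|$, so $W'=0$. Thus $W_m\in M_n(\Lambda_r)$. Similarly we find $W_{m+1}\in M_n(\Lambda_{r+1})$.

The entrywise norm of $W_{m+1}$ is congruent to $W_m$ modulo $p^{1/2}$. Lemma \ref{l:cong} therefore gives
\[\tr N_{r+1}(W_{m+1})^k\equiv\tr N_r(W_m)^k\bmod p^r.\]
By Newton's identities, the characteristic polynomials of these two matrices agree modulo $p^r/n!$. Both matrices are $\equiv1\bmod p^{3/4}$. For any such matrix $M$, the characteristic polynomial of $\log M$ is a fixed analytic function of that of $M-1$ on a closed polydisc. It is thus a Lipschitz function of it. Now apply \eqref{eq:sen}.
\end{proof}

\subsection{Construction of $h^\flat$}

\begin{theorem}\label{t:hitchin}
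A tilted bundle $\V$ of rank $n$ on a relative curve $Y$ has a unique invariant $h^\flat(\V)\in\bigoplus_{k=1}^n\rH^0(Y,\Omega^{\otimes k})$ such that, \'etale-locally and uniformly,
\[h^\flat(\V)=\lim p^m\cdot h(V_m)\]
for every small lattice and all $m$-th lifts $V_m$ of precision $\geq\frac45p^m$. Moreover:
\begin{enumerate}
\item $h^\flat$ commutes with pullback, and $h^\flat(\varphi^*\V)=p\cdot h^\flat(\V)$.
\item The polynomial $h^\flat$ is multiplicative in short exact sequences.
\item For a line bundle, $\lambda(\N)=\theta_{\N^\sharp}$. Tensoring with $\N$ translates the roots of $h^\flat$ by $\lambda(\N)$.
\item If two small lattices on a fixed toric curve are isomorphic modulo $t^{p^m}$, their invariants differ by $O(|p|^m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be toric. Apply Proposition \ref{p:cauchy} to the boundary circle of each disc of \S\ref{s:latt}(c), and use the maximum principle for functions. The same estimate follows at every point of $Y$, with a uniform constant. So the sequence converges. As the two lifts in the proposition are arbitrary, the limit does not depend on the lifts. By \eqref{eq:transfer}, lifts of precision $p^m$ for one lattice are lifts of precision $\geq\frac45p^m$ for any other when $m\gg0$. Hence the limit does not depend on the lattice, and the local limits glue.

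For (1), note that an $m$-th lift of $\V$ is an $(m+1)$-th lift of $\varphi^*\V$. For (2), choose the matrices in Lemma \ref{l:exist} and their lifts to be block triangular. For (3), use the lifts $(\varphi^{-m*}\N)^\sharp$. In (4), the two lattices have a common $m$-th lift.
\end{proof}

\section{Decomposition into eigenlines}\label{s:eig}

The theorem gives no endomorphism of $\V$ whose eigenspaces we could take. We instead transport the eigenprojectors of the lifts to characteristic $p$. The main task is to bound their denominators.

\subsection{Asymptotic sections}\label{s:asym}

Let $Y$ be quasi-compact and fix a lattice $\V^+$.

\begin{definition}
An \emph{asymptotic lift} of $\V$ is a sequence $(V_m)_{m\gg0}$ of $m$-th lifts whose precisions tend to $\infty$ and for which $p^m\cdot h(V_m)\to h^\flat(\V)$. It is \emph{exact} if $p^m\cdot h(V_m)=h^\flat(\V)$.

An \emph{asymptotic section} of $\V$ is a bounded sequence of sections of $\V/t^{N_m}\V^+$ with $N_m\to\infty$.
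\end{definition}

An asymptotic section that is a Cauchy sequence converges to a section of $\V=\varprojlim\V/t^N\V^+$. We call a sequence $f_m\in\rH^0(Y,V_m)$ \emph{moderate} if $\|f_m\|^{p^m}$ is bounded. In this case \eqref{eq:transfer} turns it into an asymptotic section $(f_m^\flat)$. This applies equally to morphisms. It respects sums, compositions and determinants up to sequences tending to $0$, and it raises norms to the $p^m$-th power within the given precision.

\subsection{Approximate eigenvectors}

Let $F$ be the completed residue field of the Gauss point of $\mathbb T_C$, and $F_\infty$ the completion of $F(T^{1/p^\infty})$. Let $\Tr:F_\infty\to F$ be the normalised trace, which has norm $1$. Define homomorphisms
\[\ell(w)=\Tr\log w\quad(w\in1+\m_{F_\infty}),\qquad\ell(u)=\ell(u^\sharp)\quad(u\in1+\m_{F^\flat_\infty}).\]

For $a\in F_\infty^\times$ we have $\gamma(a)/a\in1+\m_{F_\infty}$ and $\ell(\gamma(a)/a)=0$. Indeed, $a$ is the product of an element of finite level and an element of $1+\m_{F_\infty}$, and both cases are immediate. Consequently, if $v$ generates a v-line bundle $L$ over $F_\infty$ and $\gamma v=wv$, then $\theta_L=\ell(w)\,dT/T$. This follows from \eqref{eq:sen}, since we may choose $v$ so that $w$ has finite level.

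If $|u-1|\leq|t|^{p^k}$, then $|\ell(u)|\leq|p|^k$. Given $\delta>0$, we can thus choose $0<\kappa<1$, depending only on $p$ and $\delta$, such that $|u-1|<\kappa$ implies $|\ell(u)|<\delta$. Applying this to $u\gamma(a)/u'a$, we find
\begin{equation}\label{eq:gap}
|\ell(u)-\ell(u')|\geq\delta\quad\Longrightarrow\quad|u\gamma(a)-u'a|\geq\kappa|a|\quad\text{for all }a\in F_\infty^\flat.
\end{equation}

Let $M=(F_\infty^\flat)^n$ carry an isometric semilinear action of $\gamma$. An \emph{$\eta$-eigenvector of weight $\lambda\in F$} is a unit vector $v$ such that $\|\gamma v-uv\|\leq\eta$ for some $u$ with $|\ell(u)-\lambda|<\delta$.

\begin{lemma}\label{l:artin}
Let $v_1,\dots,v_n$ be $\eta$-eigenvectors whose weights satisfy $|\lambda_i-\lambda_j|\geq\delta$ for $i\neq j$. Assume $\eta<\kappa^n$.
\begin{enumerate}
\item We have $\|\sum a_iv_i\|\geq\kappa^{n-1}\max|a_i|$.
\item If $\sum a_jv_j$ is an $\eta$-eigenvector of weight $\lambda_i$, then $|a_j|\leq\kappa^{1-2n}\eta$ for $j\neq i$.
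\end{enumerate}
\end{lemma}

\begin{proof}
(1) We prove by induction that the bound holds with $\kappa^{k-1}$ if $x=\sum a_iv_i$ has $k$ non-zero terms. Let $u_i$ belong to $v_i$. We may assume $|a_1|=\max|a_i|=1$ and $a_2\neq0$. Put $u=u_2\gamma(a_2)/a_2$. Up to an error of norm $\leq\eta$,
\[\gamma x-ux=\sum_{i\neq2}(u_i\gamma(a_i)-ua_i)v_i.\]
The coefficient of $v_1$ has norm $\geq\kappa$ by \eqref{eq:gap}. Hence $\|x\|\geq\|\gamma x-ux\|\geq\kappa^{k-1}$.

(2) By (1), all $|a_j|\leq\kappa^{1-n}$. So $\sum(u_j\gamma(a_j)-ua_j)v_j$ has norm $\leq\kappa^{1-n}\eta$, where $u$ belongs to the given vector. Apply (1) again, and then \eqref{eq:gap}.
\end{proof}

\subsection{The unramified case}

\begin{lemma}\label{l:vanish}
Let $\N$ be a tilted line bundle on a quasi-compact relative curve, with $\lambda(\N)$ nowhere zero. Every asymptotic section of $\N$ tends to $0$. In particular, $\N$ has no non-zero sections.
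\end{lemma}

\begin{proof}
We may assume that the curve is toric and the lattice is small. At the Gauss points of the discs of \S\ref{s:latt}(c), apply \eqref{eq:gap} with $u'=1$ and a uniform $\delta$. Then use the maximum principle.
\end{proof}

\begin{prop}\label{p:split}
Suppose that $h^\flat(\V)=\prod(y-\lambda_i)$, where the differences $\lambda_i-\lambda_j$ vanish nowhere. There is a unique decomposition $\V=\bigoplus\N_i$ with $\lambda(\N_i)=\lambda_i$. For any asymptotic lift $(V_m)$ on a quasi-compact curve, the eigenprojectors $e_{m,i}$ of $\theta_{V_m}$ are moderate, and $e_{m,i}^\flat$ converges to the projector onto $\N_i$.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{l:vanish}. We may therefore assume that $Y$ is toric, with a small lattice and an asymptotic lift. For $m\gg0$, Hensel's lemma gives $p^m\cdot h(V_m)=\prod(y-\lambda_{m,i})$ with $\lambda_{m,i}\to\lambda_i$. So $V_m$ is the sum of eigenlines $L_{m,i}$.

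Work at the Gauss point of one of the discs of \S\ref{s:latt}(c). Let $v_{m,i}$ be a unit vector of $L_{m,i}$ over $F_\infty$, and write $\gamma v_{m,i}=wv_{m,i}$. Choose $u$ with $(u^{1/p^m})^\sharp\equiv w\bmod p$. Then $|\ell(u)-p^m\ell(w)|\leq|p|^m$. Hence \eqref{eq:transfer} sends $v_{m,i}$ to an $\eta_m$-eigenvector $v_{m,i}^\flat$ of weight $\lambda_i$, with $\eta_m\to0$. Both $\delta$ and $\eta_m$ can be chosen independently of the disc.

By Lemma \ref{l:artin}(1), for $m\gg0$,
\[|\det(v_{m,1},\dots,v_{m,n})|^{p^m}=|\det(v^\flat_{m,1},\dots,v^\flat_{m,n})|\geq\kappa^{n(n-1)}.\]
This bounds $\|e_{m,i}\|^{p^m}$ at the Gauss point. By Lemma \ref{l:artin}(2), the differences $e_{m+1,i}^\flat-e_{m,i}^\flat$ tend to $0$ there. Both estimates are uniform, so they hold on all of $Y$ by the maximum principle.

The limits are orthogonal idempotents of rank one with sum $1$. Let $\N_i$ be their images. At each Gauss point, the distance from $v_{m,i}^\flat$ to $\N_i$ tends to $0$. Continuity of $\ell$ now gives $\lambda(\N_i)=\lim\lambda_{m,i}=\lambda_i$.
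\end{proof}

\begin{coro}\label{c:split}
\begin{enumerate}
\item If the spectral curve $\pi:Z_b\to Y$ is \'etale, then $\pi_*$ is an equivalence from tilted line bundles with $\lambda=\tau$ to tilted bundles with $h^\flat=b$.
\item Let $\V$ have a small lattice and an asymptotic lift on a closed disc over $S$. Suppose that the discriminant of $h^\flat(\V)$ has no zero on the boundary circle. Then every factorisation of $h^\flat(\V)$ into pairwise coprime factors comes from a direct sum decomposition of $\V$.
\end{enumerate}
\end{coro}

\begin{proof}
Part (1) follows by \'etale descent. In (2), Hensel's lemma gives corresponding projectors of $V_m$ on the disc. On an \'etale cover of the boundary they are sums of eigenprojectors. By the maximum principle they are moderate on the disc, and their transfers converge there. The characteristic polynomials of the summands can be checked on the boundary.
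\end{proof}

\section{Tilted bundles near a branch point}\label{s:airy}

In this section $S$ is strictly totally disconnected. Discs and annuli are closed, lie over $S$ and are centred at the origin. A smaller annulus is one that has been shrunk at both ends.

\subsection{Line bundles on discs and annuli}

\begin{lemma}\label{l:disc}
\begin{enumerate}
\item For a differential $\omega$ on a disc, there is a tilted line bundle $\E_\omega$ on any smaller disc with $\lambda(\E_\omega)=\omega$. If $\omega_m\to0$, then $\E_{\omega_m}$ can be chosen with a lattice that is trivial modulo $t^{N_m}$, where $N_m\to\infty$.
\item A tilted line bundle on a disc with $\lambda=0$ is trivial on a smaller disc.
\item Sections of $\O^\flat$ on a disc or annulus lie in $\O^\flat(S)$. For an asymptotic section $(f_m)$ of $\O^\flat$ on an annulus, there are $c_m\in\O^\flat(S)$ with $f_m-c_m\to0$ on every smaller annulus.
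\item Let $\N$ be a tilted line bundle with $\lambda=0$ on a punctured disc over $K$. If its norm along $w\mapsto z=w^2$ is trivial, then $\N$ is trivial on a smaller punctured disc.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $c\in K$ so large that $f=\exp(c^{-1}\int_0^z\omega)$ converges, and $u\in1+\m_{K^\flat}$ with $\log u^\sharp=c$. The line bundle on $\mathbb T$ with matrix $u$ has $\lambda=c\,dT/T$. Let $\E_\omega$ be its pullback along $f$. If $\omega_m\to0$, we can take $c_m\to0$ and $u_m\to1$.

(2) The bundles $L_m$ of \S\ref{s:lb} are analytic, so they have generators $e_m$. Write $e_{m+1}^p=u_me_m$. Since the tilted bundle is trivial along the origin, we may assume $u_m(0)=1$. After multiplying the radius by $|p|^2$, all $u_m$ satisfy $\|u_m-1\|\leq|p|^2$. Then $x_m=\prod_{j\geq0}u_{m+j}^{p^j}$ converges, and the generators $x_me_m$ are compatible.

(3) On the perfectoid cover of the annulus, write $f=\sum_{\alpha\in\Z[1/p]}a_\alpha z^\alpha$. The operator $\gamma-1$ multiplies $z^\alpha$ by $\epsilon^\alpha-1$, which is non-zero for $\alpha\neq0$. This proves the first claim for annuli, and hence for discs. For an asymptotic section and fixed $k$, it shows that the terms with $\alpha\notin p^k\Z$ tend to $0$ uniformly. The terms with $0\neq\alpha\in p^k\Z$ are bounded. On a smaller annulus they therefore tend to $0$ as $k\to\infty$, uniformly in $m$.

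(4) On an annulus, choose generators as in (2). Write $u_m=c_mw^{a_m}(1+g_m)$, where $\|g_m\|<1$ and $g_m$ has no constant term. The class of $\sum a_mp^m$ in $\Z_p/\Z$ does not depend on the generators. It is preserved by the norm, since $\Nm(w)=-z$, so it vanishes. We can thus multiply the $e_m$ by monomials to achieve $a_m=0$ and $c_m=1$. The argument of (2) trivialises $\N$ after shrinking each end of the annulus by the factor $|p|^2$. By (3), these trivialisations are unique up to constants. They therefore glue as the inner radius tends to $0$.
\end{proof}

\subsection{The tilted Airy bundle}\label{s:normal}

An \emph{Airy bundle} is a tilted bundle on a disc or annulus with
\[h^\flat=y^2-z\,dz^2.\]
Its spectral curve is $w^2=z$, with $\tau=w\,dz$. We write $\iota$ for the involution $w\mapsto-w$.

Let $q=xg(x)\,dx^2$ be a quadratic differential with $g(0)\in\O(S)^\times$, and write $g^{1/2}=\sum g_ix^i$. On a small disc, the coordinate
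\begin{equation}\label{eq:normal}
z=\Bigl(\tfrac32\int_0^x\sqrt q\Bigr)^{2/3}=x\Bigl(\sum_i\tfrac{3}{2i+3}g_ix^i\Bigr)^{2/3}
\end{equation}
satisfies $q=z\,dz^2$. So near a simple zero of its discriminant, a tilted bundle of rank two is an Airy bundle tensored with some $\E_\omega$.

\begin{lemma}\label{l:model}
There is an Airy bundle on a disc over $K$. On a smaller punctured disc it is isomorphic to $\pi_*(\E_\tau\otimes\sgn)$.
\end{lemma}

\begin{proof}
On $\mathbb T$, put $x=T-1$ and consider the tilted bundle with matrix
\[U=1+t^{1/4}\begin{pmatrix}0&x\\1&x\end{pmatrix}.\]
Lift $\varphi^{-m}(U)\bmod t$ to $W_m\in M_2(\Lambda_m)$. Apply Lemma \ref{l:cong} to $W_m$ and to $\det W_m$. It shows that the characteristic polynomials of $N_m(W_m)$ converge, and that the limit is congruent to that of $W_0$ modulo $p$. Write the roots of the limit as $1+p^{1/4}\xi$. Then $\xi$ satisfies an integral quadratic equation with reduction $\xi^2-x\xi-x=0$. Its discriminant has a zero in the disc $|x|<1$. This zero is simple, since the reduction is smooth above $x=0$. By \eqref{eq:sen}, the roots of $h^\flat$ are $\log(1+p^{1/4}\xi)\,dT/T$. As $\log$ is \'etale, the discriminant of $h^\flat$ has a simple zero at the same point. This yields an Airy bundle $\V$.

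On the punctured disc, $\V=\pi_*\N$ by Corollary \ref{c:split}. We have $\det\V=\Nm(\N\otimes\sgn)$, and this is trivial near the origin by Lemma \ref{l:disc}(2). The function $f$ defining $\E_\tau$ satisfies $f\cdot\iota^*f=1$, so $\Nm\E_\tau$ is trivial as well. Now apply Lemma \ref{l:disc}(4) to $\N\otimes\sgn\otimes\E_\tau^{-1}$.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{l:exact}
After shrinking the disc, an Airy bundle $\V$ has a small lattice and an exact asymptotic lift.
\end{lemma}

\begin{proof}
By Lemma \ref{l:exist} and \S\ref{s:latt}(e), we have a small lattice and lifts $V_m$ of precision $p^m$. The differentials $\omega_m=\frac12p^m\tr\theta_{V_m}$ tend to $0$. Put $V_m'=V_m\otimes(\varphi^{-m*}\E_{-\omega_m})^\sharp$. By Lemma \ref{l:disc}(1) this is an asymptotic lift of $\V$, and $p^m\cdot h(V_m')=y^2-q_m$ with $q_m\to z\,dz^2$.

Translate the zero of $q_m$ to the origin and use \eqref{eq:normal}. On a fixed smaller disc $D$, we obtain automorphisms $\sigma_m\to\mathrm{id}$ with $\sigma_m^*q_m=z\,dz^2$. We claim that $\sigma_m^*V_m'$ is again an asymptotic lift of $\V$. For this it suffices that $\sigma_m^*\V^+\cong\V^+$ modulo $t^{N_m}$, with $N_m\to\infty$.

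The two pullbacks of $\V^+/t^N$ to $D\times_SD$ agree on the diagonal. By \S\ref{s:latt}(b), they are isomorphic on a tubular neighbourhood of it. For $m\gg0$ this neighbourhood contains the graph of $\sigma_m$, which proves the claim.
\end{proof}

\begin{lemma}\label{l:conv}
Let $\V,\V'$ be Airy bundles on a disc or on an annulus of positive width, with small lattices and exact asymptotic lifts. Let $f_m:V_m\to V_m'$ be isomorphisms with $|\det f_m|=1$. After multiplying the $f_m$ by units of $\O(S)$, they and their inverses are moderate, and $f_m^\flat$ converges to an isomorphism $\V\to\V'$ on a smaller disc or annulus.
\end{lemma}

\begin{proof}
At a boundary Gauss point of a geometric fibre, $f_m$ maps eigenlines to eigenlines. Its norms on the two eigenlines are equal, because $w^2=z$ has no solution in the completed residue field and so the two lines are Galois conjugate. The eigenprojectors are moderate by Proposition \ref{p:split}, and $|\det f_m|=1$. Hence $\|f_m^{\pm1}\|^{p^m}$ is uniformly bounded at these points. By the maximum principle, $f_m^{\pm1}$ is moderate.

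Consider the asymptotic endomorphism $g_m=(f_{m+1}^{-1})^\flat f_m^\flat$ of $\V$. On an annulus we have $\V=\pi_*\N$ and
\[\mathcal End(\V)=\pi_*\O^\flat\oplus\pi_*(\N\otimes\iota^*\N^{-1}).\]
The line bundle in the second summand has $\lambda=2\tau$. Lemmas \ref{l:vanish} and \ref{l:disc}(3) give $c_m\in\O^\flat(S)$ with $g_m-c_m\to0$ on a smaller annulus. In the case of a disc, the same holds on a smaller disc by the maximum principle.

Since $|\det g_m|=1$, we have $|c_m|=1$ everywhere for $m\gg0$. Multiplying $f_m$ by $(c^{1/p^m})^\sharp$ multiplies $f_m^\flat$ by $c$. We can therefore arrange successively that $c_m=1$. Then $f_m^\flat$ is a Cauchy sequence, and the determinant of its limit has norm $1$ everywhere.
\end{proof}

\begin{prop}\label{p:rigid}
Any two Airy bundles on a disc are isomorphic on a smaller disc.
\end{prop}

\begin{proof}
Choose exact asymptotic lifts $V_m$ and $V_m'$. These have the same smooth spectral curve $Z$. The Higgs bundles that correspond to them \'etale-locally have nowhere scalar Higgs fields, so they are invertible $\pi_*\O_Z$-modules. By \S\ref{s:higgs}, the \'etale sheaf of morphisms $V_m\to V_m'$ is thus an invertible $\pi_*\O_Z$-module. It is free since $Z$ is a disc, and a generator is an isomorphism $f_m$.

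By \S\ref{s:latt}(d), $|\det f_m|$ is constant on each geometric fibre. After dividing $f_m$ by a square root of the value of $\det f_m$ at the origin, Lemma \ref{l:conv} applies.
\end{proof}

\section{The tilted correspondence for v-stacks}\label{s:corr}

\subsection{Abelianisation}\label{s:abel}

\begin{proof}[Proof of Theorem \ref{t:intro-2}]
By v-descent we may assume that $S$ is strictly totally disconnected. The branch locus is finite \'etale over $S$, hence a disjoint union of sections. On its complement, Corollary \ref{c:split}(1) gives the equivalence. It remains to study extensions across one of these sections.

On a small disc around it, $b$ is a product of $n-2$ linear factors $y-\lambda_i$ and one quadratic factor, all pairwise coprime. Choose the coordinate as in \S\ref{s:normal}, and let $\omega$ be half the sum of the roots of the quadratic factor. Let $\mathcal A$ be the Airy bundle of Lemma \ref{l:model}. By Corollary \ref{c:split}(2), Lemma \ref{l:disc}(2) and Proposition \ref{p:rigid}, every tilted bundle with $h^\flat=b$ is isomorphic near the section to
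\[(\mathcal A\otimes\E_\omega)\oplus\textstyle\bigoplus_i\E_{\lambda_i}.\]

By Lemma \ref{l:model}, the line bundle associated to this model is spectral. By Lemma \ref{l:disc}(2), every spectral line bundle is isomorphic to it over a small punctured disc. By Lemma \ref{l:disc}(3), an automorphism over the punctured disc is given by a constant on each of the $n-1$ components of the spectral curve. It therefore extends over the disc. This proves that the extensions exist and are unique up to unique isomorphism, and the equivalence follows by gluing.

Finally let $b$ be a geometric point. As $R$ has even degree, there is a $\{\pm1\}$-torsor on $Z_b\setminus R$ with monodromy $-1$ at every point of $R$. By Lemma \ref{l:disc}, twisting by it identifies spectral line bundles with tilted line bundles on $Z_b$ with $\lambda=\tau$. Such bundles exist. Indeed, $\pi_1(Z_b)^{\mathrm{ab}}$ is torsion-free, and both $u\mapsto\log u^\sharp$ and the Hodge--Tate map are surjective, so $\tau$ is attained by a character. Any two differ by a compatible sequence of analytic line bundles, that is, by a point of $\varprojlim_{[p]}\Jac(Z_b)$.
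\end{proof}

\subsection{Comparison to the stack of v-vector bundles}\label{s:tilt}

The following is a reformulation of the twisted isomorphism of \cite{HX} over $\A^{\vr}$.

\begin{lemma}\label{l:bnr}
For $b\in\A^{\vr}(S)$, the functor
\[V\mapsto L=\operatorname{coker}\bigl(\pi^*\theta_V-\tau:\pi^*(V\otimes\Omega^{-1})\to\pi^*V\bigr)\]
is an equivalence of groupoids from v-vector bundles with $h(V)=b$ to v-line bundles on $Z_b$ with $\theta_L=\tau$. Away from the branch locus, $V=\pi_*L$.
\end{lemma}

\begin{proof}
A Higgs bundle with spectral curve $Z_b$ is an invertible $\pi_*\O_{Z_b}$-module. By \S\ref{s:higgs}, the cokernel is therefore a line bundle, and the source forms a gerbe on $(X\times S)_{\textnormal{\'et}}$ banded by $\pi_*\O_{Z_b}^\times$. The identity $\theta_L=\tau$ can be checked where $\pi$ is \'etale, and there $L$ is an eigenline. Two objects of the target differ by an analytic line bundle on $Z_b$, so the target is a gerbe with the same band. The functor respects the bands and is thus an equivalence.
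\end{proof}

\begin{proof}[Proof of Theorem \ref{t:intro-3}]
By Lemma \ref{l:bnr}, an object of the inverse limit over $b$ is a sequence of v-line bundles $L_m$ on $Z_b$ with $\theta_{L_m}=p^{-m}\tau$, together with isomorphisms
\[L_{m+1}^{\otimes p}\cong L_m(\tfrac{p-1}2R).\]
By \S\ref{s:lb}, its restriction to $Z_b\setminus R$ is a tilted line bundle $\N$ with $\lambda(\N)=\tau$.

Near a ramification point, the v-line bundles attached to $\sgn$ have generators $e_m=w^{-1/2}$, which satisfy $e_{m+1}^p=w^{-(p-1)/2}e_m$. Dividing by these identifies sequences $(L_m)$ on the $w$-disc with tilted line bundles with $\lambda=\tau$ on that disc. So $\N$ is spectral. By Lemma \ref{l:disc}(2) and (3), every spectral line bundle extends uniquely to such a sequence. Theorem \ref{t:intro-2} now gives the equivalence. Frobenius replaces $\N$ by $\N^{\otimes p}$, which applies $\Psi$ to each term.
\end{proof}

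\subsection{Lattices in the untilts}

\begin{prop}\label{p:untilt}
Let $p$ be odd and let $\V\in\CBun_n^{\flat,\vr}(K)$ have a lattice $\V^+$. The corresponding sequence $(V_m)$ has the structure of an asymptotic lift of $\V$ on $X$.
\end{prop}

\begin{proof}
We construct the structure locally, changing lattices freely by \eqref{eq:transfer}. Say that two structures on the same sequence \emph{agree} if the identity maps of $V_m$ are moderate in both directions and their transfers tend to the identity of $\V$. For a fixed $\V^+$, the two lattices in $V_m$ then coincide for $m\gg0$, and the two identifications coincide to a precision tending to $\infty$. Hence structures that agree on the overlaps of a finite quasi-compact cover can be glued.

Away from the branch points, $V_m=\pi_*(\varphi^{-m*}\N)^\sharp$. Any local lattice in $\N$ makes this an asymptotic lift. These structures agree because $\sharp$ is multiplicative. The same applies to the summands of rank one near a branch point. After a twist, it remains to treat an Airy bundle on a small disc $D$.

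Choose an exact asymptotic lift $(V_m')$ on $D$, and isomorphisms $f_m:V_m\to V_m'$ as in Proposition \ref{p:rigid}. On an annulus in $D$, give $V_m$ the structure just constructed. We have $L_m=(\varphi^{-m*}\E_\tau)^\sharp\cdot w^{-1/2}$, so
\[\pi^*\det V_m=L_m\otimes\iota^*L_m(-R)=\bigl(\varphi^{-m*}(\E_\tau\otimes\iota^*\E_\tau)\bigr)^\sharp=\pi^*(\varphi^{-m*}\det\V)^\sharp.\]
Thus the determinant lattice extends from the annulus to the $w$-disc. By \S\ref{s:latt}(d), $|\det f_m|$ is constant. After rescaling $f_m$, Lemma \ref{l:conv} shows that $f_m^\flat$ converges to an automorphism of $\V$ on a smaller annulus. This automorphism is a constant by Lemmas \ref{l:vanish} and \ref{l:disc}(3), and we may take it to be $1$. The structure transported from $V_m'$ then agrees with the one on the annulus.
\end{proof}

\section{The stack of representations in characteristic $p$}\label{s:rep}

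\subsection{Representations and tilted bundles}

Let $\widetilde X\to X$ be the universal pro-finite-\'etale cover, which is a perfectoid space. For affinoid perfectoid $S$ and $a>0$, the map
\[\rH^i_v(S,\O^+/p^a)\to\rH^i_v(\widetilde X\times S,\O^+/p^a)\]
is an almost isomorphism for $i=0,1$, by \cite[Proposition 3.9]{Heu1} and \cite[\S9.1]{HX}. Applying Frobenius gives the same for $\O^{\flat+}/t^N$. In the limit,
\begin{equation}\label{eq:cover}
\rH^0(\widetilde X\times S,\O^\flat)=\O^\flat(S),\qquad\rH^1_v(\widetilde X\times S,\O^\flat)=0.
\end{equation}
Moreover, bases of lattices on $\widetilde X\times S$ lift as in \S\ref{s:latt}(a).

\begin{proof}[Proof of Theorem \ref{t:intro-4}]
(1) By \eqref{eq:cover} and descent, $\rho\mapsto\V_\rho$ is fully faithful. Its image consists of the bundles that become trivial on $\widetilde X\times S$, locally on $S$.

Suppose that $\V$ is trivial on the fibre of $\widetilde X\times S$ over a geometric point of $S$. Cover $\widetilde X\times S$ by finitely many affinoid perfectoid spaces on which $\V$ is free. On each of them, approximate the given basis over an \'etale neighbourhood of the point. After shrinking the neighbourhood, the transition matrices are $\equiv1\bmod t$. They define a lattice that is trivial modulo $t$, hence trivial. This proves openness, by the same argument as in \cite[\S9.2]{HX}. The existence statement is Proposition \ref{p:nonempty} below.

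(2) As in \S\ref{s:abel}, twist the spectral line bundle by a sign character to obtain a tilted line bundle $(L_m)$ on $Z_b$. The degree of $L_m$ is infinitely divisible by $p$, so it is zero. Over $\mathbb C_p$, a v-line bundle of degree zero on a smooth projective curve comes from a unique continuous character \cite[Theorem 3.6, Remark 3.8]{Heu1}. The resulting characters satisfy $\chi_{m+1}^p=\chi_m$, and hence define a character with values in $K^{\flat\times}$. Twisting back gives $\chi$. The remaining assertions follow from Theorem \ref{t:intro-2} and (1).

(3) Apply Proposition \ref{p:untilt} to the lattice defined by $\rho$. On $\widetilde X$, the lattice $V_m^+$ acquires a basis modulo $p^{N_m/p^m}$ on which $\Pi$ acts through $\varphi^{-m}(\rho)$. After replacing $N_m$ by $N_m-1$, this basis lifts to $V_m^+$. The action of $\Pi$ on the lifted basis defines $\rho_m$.
\end{proof}

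\subsection{Extensions of characters}

To find very regular representations, we start from a sum of characters. Its spectral curve has nodes, and we will smooth them by a deformation. We first describe the relevant local model.

Let $D$ be a disc over $K$, and let $D_\infty$ be obtained by adjoining $z^{1/p^\infty}$. If a tilted bundle on $D$ is free on $D_\infty$, the matrix $U$ of $\gamma$ satisfies $U(0)=1$. Conversely, a continuous cocycle with this property descends to $D$. Indeed, the v-cover $\underline\Gamma\times D_\infty\to D_\infty\times_DD_\infty$ only collapses $\underline\Gamma\times\{0\}$, where the cocycle is constant.

Choose $a\in K^\flat$ with $|\epsilon-1|<|a|^2<|p|^{1/(p-1)}$. Put $a'=-a$ if $p$ is odd and $a'=\epsilon^{1/2}a$ if $p=2$. On the unit disc, let $\mathcal L$ be the line bundle with matrix
\[u=(1-az)(1-a'z).\]
We have $a'^\sharp=-a^\sharp$ and $N_m(1-(a^{1/p^m})^\sharp z^{1/p^m})=1-a^\sharp z$. Hence
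\[\lambda(\mathcal L)=\log\bigl(1-(a^\sharp z)^2\bigr)\,\tfrac{dz}z,\]
which has a simple zero at the origin and no other zero.

\begin{lemma}\label{l:ext}
The extensions with matrices $\left(\begin{smallmatrix}u&z\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}u&0\\z&1\end{smallmatrix}\right)$ are non-split near the origin. There is a unique function $\xi$ on $D_\infty\setminus\{0\}$ with $u\gamma(\xi)-\xi=z$, and its coefficient of $z^{-1}$ is non-zero.
\end{lemma}

\begin{proof}
By Theorem \ref{t:hitchin}(2) and Proposition \ref{p:split}, both extensions split uniquely on the punctured disc, and also on the circle $|z|=1$. The splittings are the solutions of $(u\gamma-1)\xi=z$ and $(\gamma-u)\xi'=z$. On $K^\flat\langle z^{\pm1}\rangle$, these two operators differ from multiplication by $\pm aa'z^2$ by operators of smaller norm. On the circle, the solutions are therefore $\pm(aa'z)^{-1}$ up to smaller terms. In particular they do not extend over the origin.
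\end{proof}

\begin{coro}\label{c:local}
Let $\chi:\Pi\to1+\m_{K^\flat}$ be a character such that $\lambda(\V_\chi)$ has only simple zeros. Then
\[\rH^1(\Pi,\chi)=\bigoplus_x\ \varinjlim_{D\ni x}\rH^1_v(D,\V_\chi),\]
where $x$ runs over these zeros, and each summand is one-dimensional.
\end{coro}

\begin{proof}
By \eqref{eq:cover}, the left side is $\rH^1_v(X,\V_\chi)$. Extensions of $\O^\flat$ by $\V_\chi$ split uniquely away from the zeros, which gives the decomposition. Near $x$, choose a coordinate with $\lambda(\V_\chi)=\lambda(\mathcal L)$. Then $\V_\chi\cong\mathcal L$ near $x$ by Lemma \ref{l:disc}(2), so the summand is non-zero by Lemma \ref{l:ext}. Finally, there are $2g-2$ zeros, and $\dim\rH^1(\Pi,\chi)=2g-2$.
\end{proof}

\subsection{Smoothing the spectral curve}

\begin{prop}\label{p:nonempty}
For every $n$ there is a very regular representation $\Pi\to\GL_n(\O_{K^\flat})$.
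\end{prop}

\begin{proof}
The canonical system has no base points. We can thus choose differentials $\omega_1,\dots,\omega_n$ whose differences $\omega_i-\omega_j$, for $i<j$, have simple and pairwise disjoint zeros. As in \S\ref{s:abel}, there are characters $\chi_i:\Pi\to1+\m_{K^\flat}$ with $\lambda(\V_{\chi_i})=\omega_i$. Put $\rho_0=\bigoplus\chi_i$.

\emph{Step 1: the deformation.} For $i\neq j$, choose $\alpha_{ij}\in\rH^1(\Pi,\chi_i/\chi_j)$ such that $\alpha_{ij}\cup\alpha_{ji}=0$ and all components in Corollary \ref{c:local} are non-zero. This is possible because, by Poincar\'e duality, the equation for each pair defines a non-degenerate quadric in $4g-4\geq4$ variables. Such a quadric is irreducible and lies in no hyperplane. Put $\alpha_{ii}=0$.

Representations of the discrete surface group form the fibre over $1$ of the product of commutators $\GL_n^{2g}\to\mathrm{SL}_n$. Its derivative at $\rho_0$ has the off-diagonal matrices as its image. After solving the off-diagonal equations, we are left with $n-1$ equations. Their leading terms on a cocycle $\beta$ are the cup products $\sum_j\beta_{ij}\cup\beta_{ji}$ for $i<n$. These vanish at $\alpha$, and varying the $\alpha_{ni}$ shows that their differentials at $\alpha$ are independent. Hensel's lemma gives a convergent curve of representations
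\[\rho_s=(1+s\alpha+O(s^2))\rho_0.\]
For small $s\in K^\flat$, the representation $\rho_s$ is trivial modulo a pseudo-uniformiser, so it extends continuously to $\Pi$.

By Theorem \ref{t:hitchin}(4), $h^\flat(\V_{\rho_s})\to\prod(y-\omega_i)$. Fix a small disc around each zero of each difference $\omega_i-\omega_j$. For small $s$, the discriminant has two zeros in each disc, counted with multiplicity, and no others. We must show that the two zeros are distinct.

\emph{Step 2: an eigenline near a node.} Let $D$ be the disc around a zero of $\omega_1-\omega_2$, and twist by $\chi_2^{-1}$. Choose the coordinate so that $\V_{\chi_1/\chi_2}\cong\mathcal L$ on $D$. By Lemma \ref{l:ext} and Corollary \ref{c:local}, we may take $D$ so small that $\alpha_{12}$ and $\alpha_{21}$ restrict to non-zero multiples of the two model extensions. All other $\alpha_{ij}$ restrict to zero. This gives a basis of the first-order deformation on $D_\infty$. Lifting it by \S\ref{s:latt}(a), we obtain a basis of $\V_{\rho_s}$ with matrix
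\[U=\operatorname{diag}(u,1,u_3,\dots,u_n)+sz(cE_{12}+c'E_{21})+O(s^2),\qquad cc'\neq0,\quad U(0)=1.\]
Here $E_{ij}$ are the elementary matrices, and the implied constants do not depend on $s$.

On the boundary circle, $\V_{\rho_s}$ splits by Proposition \ref{p:split}. By Lemma \ref{l:artin}(2), its projectors are $E_{ii}+O(s)$. So the second eigenline has a generator $v=e_2+\sum_{j\neq2}x_je_j$ on the perfectoid circle, with $x_j=O(s)$. Write $\gamma v=\mu v$. The second row of this equation gives $\mu=1+O(s^2)$. The first row then reads
\[u\gamma(x_1)-x_1=-scz+O(s^2).\]
By \eqref{eq:gap}, $x_1=-sc\,\xi+O(s^2)$. Returning to the second row, we obtain
\[\mu=U_{22}-s^2cc'z\gamma(\xi)+O(s^3).\]
The constant term of $U_{22}$ is $U_{22}(0)=1$. By Lemma \ref{l:ext}, the constant term of $\mu$ is therefore $1+c''s^2+O(s^3)$ with $c''\neq0$.

\emph{Step 3: its residue.} By successive approximation, factor $\mu=\mu_-\mu_0\mu_+$, where $\mu_0$ is constant and $\mu_\pm-1$ involve only positive, respectively negative, powers of $z$. Since $\mu=1+O(s^2)$, we have $\mu_0=1+c''s^2+O(s^3)$. The function $\log\mu_+^\sharp$ extends to the perfectoid disc and vanishes at its origin, so it has no constant term. The same holds for $\log\mu_-^\sharp$, using the coordinate $z^{-1}$. Hence the root $\ell(\mu)\,dz/z$ of $h^\flat$ has residue $\log\mu_0^\sharp$ on the circle.

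Choose a small $s\neq0$ such that, for each of the finitely many discs, $|c''s^2|$ is not of the form $|\epsilon-1|^{p^k}$ with $k\in\Z$. Then $\mu_0\notin\epsilon^{\mathbb Q_p}$, and the residue is non-zero.

On $D$, this root belongs to a quadratic factor of $h^\flat$ whose discriminant is close to $(\omega_1-\omega_2)^2$. If the two zeros of that discriminant coincided, it would be a square on $D$. Both roots would then be holomorphic on $D$ and have residue zero. So the zeros are distinct in every disc, and $\rho_s$ is very regular.
\end{proof}

\end{document}
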